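\documentclass[a4paper,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{The Average Singular Series of Elliptic Curves\\ at the Scale of the
Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular series of an elliptic curve $E:y^2=x^3+rx+s$ has $n$-th term
$\mu(n)a_n(E)/n$ when $n$ is coprime to the discriminant. We average it over
the curves of height $T$, with $n$ running over an arithmetic progression and
as large as $T$. Two progressions which differ by a sixth power give the same
average, up to a negligible error, for $T^{\delta}\le n\le T^{1-\delta}$. For
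$n\asymp T$ we obtain an asymptotic formula for their difference, with a main
term of order $T^{2/3}$ and an error $O(T^{1/2+\ep})$, and we show that this
main term can be non-zero. It is a murmuration in which no root number appears.
The results are unconditional.
\end{abstract}

\section{Introduction}

This paper concerns the mean value of the traces of Frobenius of the curves
\[E=E_{r,s}:\;y^2=x^3+rx+s,\]
for moduli as large as the discriminant $\Delta_E=-16(4r^3+27s^2)$. We work
with the terms
\[A_E(n)=\frac{1}{n^2}\sum_{\substack{k\bmod n\\ (k,n)=1}}\;
\sum_{x,y\bmod n}e_n\big(k(x^3+rx+s-y^2)\big)\]
of the singular series, where $e(x)=\exp(2\pi ix)$ and $e_n(x)=e(x/n)$. The
function $A_E$ is multiplicative, and $p^j\{1+A_E(p)+\dots+A_E(p^j)\}$ is the
number of solutions of the equation modulo $p^j$. Hence
\[A_E(n)=\frac{\mu(n)a_n(E)}{n}\qquad\text{if }(n,\Delta_E)=1.\]
Formally, and apart from the factors at bad primes, $\sum A_E(n)$ is the
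product over primes whose growth led Birch and Swinnerton-Dyer \cite{BSD} to
their conjecture on the rank.

We fix smooth functions $w$ on $\R^2$ and $v$ on $(0,\infty)$, both of compact
support. We also fix a modulus $q$ divisible by $12$, and a residue $c$ with
$(c,q)=1$ and $c\equiv1\pmod 4$. The sum to be studied is
\[S_c(T,X)=\sum_{r,s\in\Z}w(T^{-1/3}r,T^{-1/2}s)
\sum_{n\equiv c\bmod q}v(n/X)A_{E_{r,s}}(n).\]

\begin{theorem}
Let $\delta,\ep,N>0$. For $T^{\delta}\le X\le T^{1-\delta}$ we have
\[S_c(T,X)=Z_c(T,X)+O(T^{-N}),\]
while
\[S_c(T,T)=Z_c(T,T)+M_c(w,v)\,T^{2/3}+O(T^{1/2+\ep}).\]
The term $Z_c$, defined in (\ref{Z}), is unchanged when $c$ is multiplied by
the sixth power of a unit modulo $q$. The constant $M_c(w,v)$ is given by the
absolutely convergent series (\ref{M}).
\end{theorem}

Since $v$ is arbitrary, the second formula covers the whole range $n\asymp T$.
One can remove $Z_c$ by comparing two progressions, and we do this for the
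classes $1$ and $49\equiv7^6$ modulo $60$.

\begin{theorem}
Take $q=60$ and put $M=M_1-M_{49}$. Then
\[S_1(T,X)-S_{49}(T,X)=\begin{cases}
O(T^{-N}), & T^{\delta}\le X\le T^{1-\delta},\\
M(w,v)\,T^{2/3}+O(T^{1/2+\ep}), & X=T.\end{cases}\]
Moreover, for every non-empty open interval $I\subset(0,\infty)$ there are
non-negative weights $w,v$ with $M(w,v)\ne0$, such that $v$ is supported in $I$
and $w$ is supported in the set where $4r^3+27s^2\ne0$.
\end{theorem}

For $n>1$ the mean of $A_E(n)$ over $r,s\bmod n$ is zero, and there are about
$T^{5/6}$ curves. Square-root cancellation would therefore give a bound
$O(T^{5/12+\ep})$. Theorem 2 shows that a much larger term appears once $n$
reaches the size of the discriminant, and that it is not produced by the
singular cubics.

The closest earlier work is on the average analytic rank, which under the
Riemann Hypothesis is bounded by means of the corresponding sum over primes
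$n\le X$. Brumer \cite{Br} treated $X\le T^{5/9-\delta}$, Heath-Brown \cite{HB}
treated $X\le T^{2/3-\delta}$, and Baier and Zhao \cite{BZ} reached the
exponent $7/10$. Young \cite{Y} obtained $7/9$, using the Riemann Hypothesis
for Dirichlet $L$-functions. In each of these ranges $X$ is smaller than the
number of curves.

Secondary terms at the scale of the conductor were found numerically by He,
Lee, Oliver and Pozdnyakov \cite{HLOP}, who called them murmurations. Sawin and
Sutherland \cite{SS} proved a smoothed version for curves ordered by height.
Their sums are weighted by the root number, and the main term comes from the
functional equation of $L_E(s)$. Numerical data without this weight are
discussed by Jeong, Oh and Yang \cite{JOY}. Our sums contain no root number,
and our proof uses neither the functional equation nor modularity.

The central problem in this subject is to show that the average analytic rank
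is $1/2$. A proof for quadratic twists has been announced \cite{OA}, but the
problem is open for the family of all curves. We fall short of it, and our
theorems do not improve the known bounds for the average rank. The method
requires $n$ to run over a full progression, and we are unable to pass from
there to the primes.

The proof starts with two steps taken from Heath-Brown \cite{HB}, namely
Poisson summation in $r$ and $s$ followed by additive reciprocity. These lead
to the phase $h^3\overline{n}/k^2$. We then apply Poisson summation to $h$ and
$n$ together, without using Cauchy's inequality. The modulus $k^2$ is a square,
so that the complete sums can be evaluated exactly. Their phases cancel against
that of the real integral, and a Jacobi symbol remains. The underlying
self-duality of $e(x^3/y)$ under the Fourier transform is known, see Etingof,
Kazhdan and Polishchuk \cite{EKP}. Our main term comes from the squares in the
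resulting sum of Jacobi symbols, as in the work of Conrey, Farmer and
Soundararajan \cite{CFS}.

Implied constants may depend on $q,w,v,\delta,\ep$ and $N$. We write $v_p$ for
the $p$-adic valuation.

\section{Theorem 1---The Dual Sum}

We put $\tau=X/T$, and assume throughout that $T^{\delta}\le X\le T$ with $T$
large. Let
\[\check w(\xi,\eta)=\iint w(a,b)e(a\xi+b\eta)\,da\,db.\]
For $\eta\ne0$ we define
\[J(\lambda,\mu,\eta)=\iint\frac{v(\nu)}{\nu^{3/2}}\,
\check w\Big(\frac{\xi}{\nu},\frac{\eta}{\nu}\Big)\,
e\Big(\frac{\xi^3/\nu-\lambda\nu-\mu\xi}{\eta^2}\Big)\,d\xi\,d\nu,\]
and for integers $\ell,m$ and $k\neq0$ we define
\[C(\ell,m,k)=\sum_{\substack{n\bmod qk^2\\ n\equiv c\bmod q,\ (n,k)=1}}\;
\sum_{h\bmod k^2}\leg{n}{|k|}\,
e\Big(\frac{-h^3\overline n+mh}{k^2}+\frac{\ell n}{qk^2}\Big).\]
Here the symbol is Kronecker's, and $n\overline n\equiv1\pmod{k^2}$.

\begin{lemma}\label{dual}
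We have
\[S_c(T,X)=\frac{1}{q\tau^{3/2}}\sum_{k\ne0}\;\sum_{\ell,m\in\Z}
\frac{C(\ell,m,k)}{k^2}\cdot\frac{J(\lambda,\mu,\eta)}{\eta^2},\]
where
\begin{equation}\label{scale}
\lambda=\frac{\ell}{q\tau},\qquad\mu=\frac{m}{\tau T^{1/3}},\qquad
\eta=\frac{k}{\tau T^{1/2}}.
\end{equation}
\end{lemma}

Since $n\equiv1\pmod4$, the sum over $y$ in the definition of $A_E(n)$ equals
$(\frac kn)\sqrt n$. We apply Poisson summation in $r$ and $s$. The frequencies
are $h/n$ and $k/n$, where $h$ and $k$ are now integers with $(k,n)=1$, and $x$
is determined by $h\equiv kx\pmod n$. We have $k\neq0$, because $n>1$ on the
support of $v(n/X)$. Thus
\[S_c(T,X)=T^{5/6}\sum_{n\equiv c\bmod q}\frac{v(n/X)}{n^{3/2}}
\sum_{\substack{h,k\\ (k,n)=1}}\leg kn e_n(h^3k^{-2})\,
\check w\Big(\frac{T^{1/3}h}{n},\frac{T^{1/2}k}{n}\Big),\]
with $k^{-2}$ taken modulo $n$. Quadratic and additive reciprocity give
\[\leg kn e_n(h^3k^{-2})=\leg{n}{|k|}\,
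e\Big(\frac{-h^3\overline n}{k^2}\Big)\,e\Big(\frac{h^3}{k^2n}\Big).\]
The last factor is smooth, and we regard it as part of the weight. For each $k$
we now use Poisson summation in $n$ modulo $qk^2$ and in $h$ modulo $k^2$. The
frequency $(\ell/qk^2,m/k^2)$ occurs with the coefficient $C(\ell,m,k)/qk^4$.
In the Fourier integral we substitute $n=X\nu$ and $h=XT^{-1/3}\xi$, which
turns it into $X^{1/2}T^{-1/3}J(\lambda,\mu,\eta)$. Since
\[\frac{T^{5/6}X^{1/2}T^{-1/3}}{qk^4}=\frac{1}{q\tau^{3/2}k^2\eta^2},\]
Lemma \ref{dual} follows.

We define $Z_c$ to be the contribution of $\ell=m=0$, that is
\begin{equation}\label{Z}
Z_c(T,X)=\frac{1}{q\tau^{3/2}}\sum_{k\ne0}
\frac{C(0,0,k)}{k^2}\cdot\frac{J(0,0,\eta)}{\eta^2}.
\end{equation}
Every unit modulo $q$ has a representative $u$ coprime to $qk$. The
substitution $(n,h)\mapsto(u^6n,u^2h)$ shows that $C(0,0,k)$ is the same for
$c$ and for $u^6c$. Hence so is $Z_c$.

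\section{The Complete Exponential Sums}

Let $\psi_p(x)=e(\{x\}_p)$, where $\{x\}_p$ is the fractional part of
$x\in\Q_p$, so that $e(x)=\prod_p\psi_p(x)$ for rational $x$. We give $\Z_p$
measure 1, and we write $l=\ell/q$ and $j=v_p(k)$. The Chinese Remainder
Theorem yields
\begin{equation}\label{CRT}
C(\ell,m,k)=qk^4\prod_pI_p.
\end{equation}
For $p\nmid k$ the factor is
\[I_p=\int_{c+q\Z_p}\psi_p(ln/k^2)\,dn,\]
which is 1 unless $p\mid q$. For $p\mid k$ it is
\[I_p=\int_{\Z_p^{\times}}\int_{\Z_p}\beta(n)\,
\psi_p\Big(\frac{\theta(n,h)}{k^2}\Big)\,dh\,dn,\qquad
\theta(n,h)=-\frac{h^3}{n}+ln+mh,\]
where $\beta(n)=(\frac np)^j$ on $c+q\Z_p$ and $\beta(n)=0$ elsewhere. The
function $\beta$ has period $p^f$, with $f=v_p(q)+1$.

\begin{lemma}\label{zero}
If $C(0,m,k)\ne0$ then $k\mid q^4m$.
\end{lemma}

Let $p\mid k$. If $p\mid q$ and $j<2f$ then $p^j\mid q^4$, so we may assume
that $j\ge2f$, or that $j=f=1$. Consider
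\[\Theta(h)=\int_{\Z_p^{\times}}\beta(n)\psi_p(-h^3/nk^2)\,dn.\]
On replacing $n$ by $1/n$ and using the period of $\beta$, we see that
$\Theta(h)=0$ unless $3v_p(h)\ge2j-f$. Under our assumption this forces
$v_p(h)\ge j/2$. For such $h$ the value of $h^3$ modulo $p^{2j}$ depends only
on $h$ modulo $p^j$. Thus $\Theta$ has period $p^j$, and $I_p=0$ unless
$p^j\mid m$. This proves the lemma.

\medskip
For $\ell\ne0$ we write $|k|=k_0k_1$, where every prime factor of $k_0$ divides
$q\ell$, and $(k_1,q\ell)=1$. We also set
\begin{equation}\label{t}
t=\frac{m^3}{27lk^2}=\frac{\mu^3}{27\lambda\eta^2},\qquad Q=(q|\ell|)^{34}.
\end{equation}

\begin{lemma}\label{sum}
For $\ell\ne0$ we have
\[\frac{C(\ell,m,k)}{k^2}\,e(t)=\leg{3m}{k_1}\Phi_{\ell,k_0}(m,k_1),\]
where $\Phi_{\ell,k_0}$ has period $Q$ in each variable and
$|\Phi_{\ell,k_0}|\le Q$.
\end{lemma}

It will be essential that the period is independent of $k_0$. By (\ref{CRT})
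the left-hand side is $q\prod_p\Phi_p$, where
\[\Phi_p=p^{2j}I_p\psi_p(t).\]

We first evaluate $\Phi_p$ when $j$ is large enough. Suppose that $j\ge f$. On
a coset of $p^j\Z_p^2$ the function $\beta$ is constant and $\theta$ is linear
modulo $p^{2j}$. The coset therefore contributes nothing to $I_p$ unless
\begin{equation}\label{crit}
l\equiv-h^3/n^2,\qquad m\equiv3h^2/n\pmod{p^j}.
\end{equation}
In particular $I_p=0$ if $l\notin\Z_p$. Let $l\in\Z_p$, put
$\gamma=v_p(27l^2)$, and suppose further that
\begin{equation}\label{large}
j\ge3\gamma,\qquad j-\gamma\ge f.
\end{equation}
From (\ref{crit}) we obtain $27l^2n\equiv m^3$ and $9lh\equiv-m^2$ modulo
$p^j$. Hence
\begin{equation}\label{ball}
(n,h)\equiv(n_0,h_0)\pmod{p^{j-\gamma}},\qquad
n_0=\frac{m^3}{27l^2},\quad h_0=-\frac{m^2}{9l}.
\end{equation}
So $I_p=0$ unless $n_0\in\Z_p^{\times}$ and $h_0\in\Z_p$, and in that case we
may restrict the integral to the set (\ref{ball}).

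The point $(n_0,h_0)$ is an exact critical point of $\theta$, and
$\theta(n_0,h_0)=-k^2t$. By (\ref{large}) the function $\beta$ is constant on
the set (\ref{ball}), and the Taylor terms of $\theta$ of degree 3 or more are
divisible there by $p^{2j}$. Writing $k=p^jk'$, we conclude that
\begin{equation}\label{eval}
\Phi_p=p^{2\gamma}\beta(n_0)\int_{\Z_p^2}
\psi_p\Big(\frac{H(z)}{p^{2\gamma}k'^2}\Big)\,dz.
\end{equation}
Here $H$ is the quadratic part of $\theta$ at $(n_0,h_0)$, and its coefficients
are integer polynomials in $h_0$ and $1/n_0$.

Now let $p\nmid q\ell$, so that $p\ge5$. If $j=0$ then $\Phi_p=1$. If $j\ge1$
then (\ref{large}) holds with $\gamma=0$ and $f=1$, and we find that
$\Phi_p=(\frac{3m}{p})^j$, whether or not $p\mid m$. These primes supply the
Jacobi symbol in the lemma.

Next let $p\mid q\ell$ and put $d=v_p(q\ell)$, so that $f\le2d$ and
$\gamma\le5d$. We claim that $|\Phi_p|\le p^{30d}$, and that for given $j$ the
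value of $\Phi_p$ depends only on $m$ and $k'$ modulo $p^{34d}$. When
$j\ge15d$, either $l\notin\Z_p$ and $\Phi_p=0$, or (\ref{large}) holds and the
claim follows from (\ref{ball}) and (\ref{eval}). When $j<15d$ it follows from
the definition, since $|I_p|\le1$ and no denominator has valuation greater than
$2j+d+3$. Lemma \ref{sum} therefore holds with
$\Phi_{\ell,k_0}=q\prod_{p\mid q\ell}\Phi_p$.

\section{The Oscillatory Integrals}

The real integral oscillates with the phase $e(t)$ that was needed in Lemma
\ref{sum}. To make this precise we define
\[G(\lambda,\mu,\eta)=\eta^{-2}\,
e\Big(\frac{-\mu^3}{27\lambda\eta^2}\Big)J(\lambda,\mu,\eta).\]

\begin{lemma}\label{G}
For $|\lambda|\ge1/q$ and $\eta\ne0$ we have
\[|G|+\Big|\frac{\partial G}{\partial\mu}\Big|+
\Big|\frac{\partial G}{\partial\eta}\Big|\ll(1+|\lambda|+|\mu|+|\eta|)^{-N}.\]
This holds for every Schwartz function $w$. The implied constant is at most a
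Schwartz semi-norm of $w$, whose order depends only on $N$.
\end{lemma}

Put $R=2+|\lambda|+|\mu|+|\eta|$. By a smooth partition of unity we cut the
amplitude of $J$ into pieces supported where $|\xi-i|\le1$, for $i\in\Z$. The
$i$-th piece and each of its derivatives is $O((1+|i|+|\eta|)^{-B})$ for
any $B$.

Suppose first that $R$ is large and $|i|+|\eta|\le R^{1/10}$. Then
$|\lambda|+|\mu|\gg R$. Hence one of the two first derivatives of
$\xi^3/\nu-\lambda\nu-\mu\xi$ is $\gg R$ in modulus on the whole support, while
the higher derivatives are $O(R^{3/10})$. Each integration by parts gains a
factor $\eta^2/R$, so these pieces are acceptable.

For any other piece the amplitude and its derivatives are $O(U^{-B})$ for all
$B$, where $U=R+|i|$. We can therefore afford to lose a fixed power of $U$, and
only the case $|\eta|<1$ needs an argument. Taking real cube roots, we set
\[x=\xi\nu^{-1/3},\qquad y=-(\lambda\nu)^{1/3},\qquad
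z=-\frac{\mu}{3\lambda^{1/3}},\]
and use $x,y$ as the variables of integration. Then $|y|\gg1$ on the support,
and the phase in $G$ becomes $e(\phi/\eta^2)$, where
\[\phi=x^3+y^3+z^3-3xyz=(x+y+z)\,P(x-z,y-z),\]
with $P(u_1,u_2)=u_1^2-u_1u_2+u_2^2$. The identities
\[x\phi_x-y\phi_y=3(x-y)(x^2+xy+y^2),\qquad
\phi_x=3(x^2-y^2)+3y(y-z)\]
show that $|x-z|+|y-z|\ll U^{O(1)}|\nabla\phi|$.

We cut the integral smoothly at a small fixed distance from the point $(z,z)$.
Away from this point three integrations by parts gain a factor $\eta^6$. This
is enough, because $G$ and its first derivatives lose at most $|\eta|^{-5}$.
Near $(z,z)$ we have $|x+y+z|\gg1$, and we may take
\[u=|x+y+z|^{1/2}(x-z,y-z)\]
as coordinates. By Parseval's formula this part of $G$ then takes the shape
\[\eta^{-2}\int_{\R^2}b(u)\,e\big(\pm P(u)/\eta^2\big)\,du
=\kappa_{\pm}\int_{\R^2}\check b(\zeta)\,
e\big(\mp\eta^2P^*(\zeta)\big)\,d\zeta,\]
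with absolute constants $\kappa_{\pm}$ and a fixed quadratic form $P^*$. The
function $b$ is smooth in $u,\mu$ and $\eta$, it is supported where
$|u|\ll U^{O(1)}$, and its derivatives are $O(U^{-B})$ for all $B$. The last
integral and its first derivatives in $\mu$ and $\eta$ are therefore
$O(U^{-B})$, and we may sum over $i$. For a given $N$ we have used only
finitely many derivatives and a fixed rate of decay of $\check w$, so the lemma
is proved.

\begin{lemma}\label{J0}
For $\mu\eta\ne0$ we have
\[J(0,\mu,\eta)\ll\Big(\frac{\eta^2}{|\mu|}+\frac{\eta^4}{|\mu|^3}\Big)^N
(1+|\eta|)^{-2N}.\]
\end{lemma}

With $x=\xi\nu^{-1/3}$ and $y=\nu^{1/3}$ the integral becomes
\[\iint a(x,y)\,e\big((x^3-\mu xy)/\eta^2\big)\,dx\,dy.\]
Here $y$ is confined to a compact subset of $(0,\infty)$, and $a$ and its
derivatives are $O((1+|x|+|\eta|)^{-2N})$. On rescaling $x$ we obtain
$J=|\alpha|F(\alpha,\beta)$, where $\alpha=\eta^2/\mu$, $\beta=\eta^4/\mu^3$
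and
\[F(\alpha,\beta)=\int\Big\{\int a(\alpha x,y)e(-xy)\,dy\Big\}
e(\beta x^3)\,dx.\]
We keep $a$ fixed and let $\alpha,\beta$ vary. The inner integral decays
rapidly in $x$, so every derivative of $F$ is $O((1+|\eta|)^{-2N})$. By Fourier
inversion, each derivative of $F$ at the origin is a multiple of a derivative
of $a$ at $(0,0)$. These all vanish, and the lemma follows from Taylor's
theorem.

\section{Theorem 1---The Main Term}

We first dispose of the terms of Lemma \ref{dual} with $\ell=0$ and $m\ne0$.
By Lemma \ref{zero} we may assume that $|k|\ll|m|$. Since
$\eta/\mu=T^{-1/6}k/m$, Lemma \ref{J0} gives
\[J(0,\mu,\eta)\ll T^{-N/6}|k/m|^N(1+|\eta|)^{-N}.\]
As $|C|\le qk^4$ and $N$ is arbitrary, the total is smaller than any power of
$T^{-1}$. Hence, by (\ref{t}),
\begin{equation}\label{rest}
S_c-Z_c=\frac{1}{q\tau^{3/2}}\sum_{\ell\ne0}\sum_m\sum_{k\ne0}
\frac{C(\ell,m,k)}{k^2}\,e(t)\,G(\lambda,\mu,\eta)+O(T^{-N}).
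\end{equation}
If $X\le T^{1-\delta}$ then $|\lambda|\gg T^{\delta}|\ell|$, and the first
assertion of Theorem 1 follows from Lemma \ref{G}.

From now on $\tau=1$. We insert Lemma \ref{sum} into (\ref{rest}). Powers of
$Q$ do no harm, because $G$ decays rapidly in $\ell$. We shall often use the
standard fact that there are $O((K|\ell|)^{\ep})$ positive integers up to $K$
which are composed of primes dividing $q\ell$. The terms with $k_0>T$ are
negligible, by the decay of $G$ in $\eta$. When $m=0$ the Jacobi symbol
vanishes unless $k_1=1$, so these terms contribute $O(T^{\ep})$.

Fix $\ell$, $k_0$ and $m\ne0$. We expand $\Phi_{\ell,k_0}(m,\cdot)$ in
Dirichlet characters modulo $Q$. The product of any one of them with
$(\frac{3m}{\cdot})$ is a character modulo $Q|m|$. The P\'olya--Vinogradov
inequality therefore gives
\begin{equation}\label{PV}
\sum_{\substack{k_1\le K\\ (k_1,q\ell)=1}}\leg{3m}{k_1}\Phi_{\ell,k_0}(m,k_1)
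=\rho(m)K+O(Q^3|m|^{1/2+\ep}),
\end{equation}
where $\rho(m)=\rho_{\ell,k_0}(m)$ is the mean value of the summand. Let
\[G_0(\lambda,\mu)=\int_{-\infty}^{\infty}G(\lambda,\mu,\eta)\,d\eta.\]
By partial summation and Lemma \ref{G}, the sum over $k=\pm k_0k_1$ in
(\ref{rest}) equals
\begin{equation}\label{ksum}
\frac{T^{1/2}}{k_0}\,\rho(m)G_0(\lambda,\mu)+
O\big(Q^3|m|^{1/2+\ep}(|\ell|+|\mu|)^{-N}\big).
\end{equation}
Since $\mu=mT^{-1/3}$, the error terms add up to $O(T^{1/2+\ep})$, after a
change of $\ep$.

If a prime not dividing $q\ell$ occurs in $m$ to an odd power, then none of the
above characters is principal, and $\rho(m)=0$. Otherwise $m=m_0u^2$, where
$m_0$ is composed of $-1$ and primes dividing $q\ell$, and $u>0$ is coprime to
$q\ell$. In this case
\[\rho(m_0u^2)=\frac{\varphi(u)}{u}\cdot\frac1Q
\sum_{\substack{1\le k_1\le Q\\ (k_1,Q)=1}}
\leg{3m_0}{k_1}\Phi_{\ell,k_0}(m_0u^2,k_1).\]
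The expression which multiplies $\varphi(u)/u$ has period $Q$ in $u$, and is at
most $Q$ in modulus. Expanding $\varphi(u)/u$ as a sum over the divisors of
$u$, we deduce that for $K\ge1$ the sum over $u\le K$ is
\[\sigma(m_0)K+O(Q^2\log2K),\qquad\text{with }\sigma(m_0)\ll Q.\]
On summing over $m_0$ we obtain
\begin{equation}\label{msum}
\sum_{0<\pm m\le K}\rho(m)=b^{\pm}_{\ell,k_0}K^{1/2}+O(Q^3K^{\ep})
\qquad(K\ge1),
\end{equation}
where $b^{\pm}_{\ell,k_0}=\sum_{\pm m_0>0}\sigma(m_0)|m_0|^{-1/2}\ll Q^2$.
Another partial summation yields
\[\sum_{m\ne0}\rho(m)G_0(\lambda,\mu)=\frac{T^{1/6}}{2}\sum_{\pm}
b^{\pm}_{\ell,k_0}\int_{\pm\mu>0}G_0(\lambda,\mu)\frac{d\mu}{|\mu|^{1/2}}
+O(Q^3T^{\ep}|\ell|^{-N}).\]

We multiply by $T^{1/2}/k_0$, as in (\ref{ksum}), and sum over $\ell$ and
$k_0\le T$. The new error is again $O(T^{1/2+\ep})$, and in the main term we
may restore the values $k_0>T$ at a cost $O(1)$. If we put
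\[b_c^{\pm}(\ell)=\sum_{k_0}\frac{b^{\pm}_{\ell,k_0}}{k_0}\ll|\ell|^{70},\]
the main term is $M_c(w,v)T^{2/3}$, with
\begin{equation}\label{M}
M_c(w,v)=\frac{1}{2q}\sum_{\ell\ne0}\sum_{\pm}b_c^{\pm}(\ell)
\int_{\pm\mu>0}\int_{-\infty}^{\infty}G(\ell/q,\mu,\eta)\,
\frac{d\eta\,d\mu}{|\mu|^{1/2}}.
\end{equation}
The series converges absolutely by Lemma \ref{G}, and Theorem 1 is proved.

\section{Theorem 2---The First Coefficient}

The asymptotic formulae in Theorem 2 are immediate from Theorem 1, and it
remains to prove the non-vanishing of $M$. We take $q=60$ and write
$b^{\pm}=b_1^{\pm}-b_{49}^{\pm}$.

\begin{lemma}\label{first}
We have $b^-(1)=0$ and $b^+(1)\ne0$.
\end{lemma}

Let $\ell=1$. If $p$ divides both $k$ and $q$, we translate $n$ by
$p^{2j+v_p(q)-1}$ in the integral $I_p$. This leaves $\beta(n)$ and
$\psi_p(-h^3/nk^2)$ unchanged, and multiplies $\psi_p(n/qk^2)$ by a primitive
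$p$-th root of unity. Hence $I_p=0$, and only $k_0=1$ contributes.

Now let $k>0$ be coprime to 60. Then $q\prod_{p\mid q}I_p=e_{60}(ck^{-2})$.
Moreover $t=20m^3/9k^2$ is integral at 2 and at 5. The proof of Lemma \ref{sum}
therefore shows that
\[\frac{C(1,m,k)}{k^2}\,e(t)=\leg{3m}{k}e_{60}(ck^{-2})\,e_9(20m^3k^{-2}).\]
We have $k^2\equiv1$ or $49\pmod{60}$ according as $(\frac5k)=1$ or $-1$. The
difference between the values for $c=1$ and $c=49$ is thus
\begin{equation}\label{diff}
g\,\leg{15m}{k}\,e_9(20m^3k^{-2}),\qquad g=e_{60}(1)-e_{60}(49)\ne0.
\end{equation}

If $3\nmid m$, then translating $k$ by multiples of $60|m|$ preserves the
Jacobi symbol, and makes $k^{-2}$ run through $1,4,7$ modulo 9. The mean of
(\ref{diff}) over $k$ is then zero. If $3\mid m$ the exponential is 1. The mean
is then zero unless $m=15u^2$ for some $u$, when it is
$g\prod_{p\mid30u}(1-1/p)$. This product has a positive mean value over $u$,
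and the lemma follows from (\ref{msum}).

\section{Theorem 2---Separating the Frequencies}

We shall show that the term $\ell=1$ of (\ref{M}) cannot be cancelled by the
others. Write $D=4r^3+27s^2$. Suppose that $M(w,v)=0$ for all non-negative $w$
and $v$ with supports as in Theorem 2. By linearity we may drop the condition
that they are non-negative.

According to Lemma \ref{G}, the map $w\mapsto M(w,v)$ is a tempered
distribution, of order less than some integer $L\ge1$ which is independent of
$v$. By assumption it is supported on the curve $D=0$. Such a distribution
annihilates every test function which vanishes to order $L$ on the curve
\cite[Theorem 2.3.3]{Ho}. Hence
\begin{equation}\label{kill}
M(D^Lw,v)=0
\end{equation}
for every Schwartz function $w$, and every $v$ supported in $I$.

We apply this when $\check w$ has compact support in the half-plane $\eta>0$.
For such $w$ we can write down the kernel of $M$. Define
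\[F_{\ell}(z)=\frac{\sqrt3}{2q}\sum_{\pm}b^{\pm}(\ell)\int_{\pm y>0}
e\big(-3zy-\mathrm{sgn}(\ell)y^3\big)\frac{dy}{|y|^{1/2}}.\]
These integrals converge locally uniformly for real $z$. We replace each path
by the real segment as far as $|y|=1+|z|$, followed by a ray which leaves the
real axis at an angle $\pi/6$, on the side where the integrand decays. At
distance $d$ along the ray the exponential is at most $\exp(-2\pi d^3)$ in
modulus. Thus $F_{\ell}$ is smooth, and
\begin{equation}\label{Fb}
F_{\ell}^{(i)}(z)\ll_i|\ell|^{70}(1+|z|)^{i+1}.
\end{equation}
At $z=0$ each integral has modulus $\frac13(2\pi)^{-1/6}\Gamma(\frac16)$, so
that Lemma \ref{first} gives
\begin{equation}\label{F1}
F_1(0)\ne0.
\end{equation}

We insert the definition of $G$ into (\ref{M}), replace $\xi,\eta,\mu$ by
$\nu\xi,\nu\eta,\nu\mu$, and put $x=1/(q\nu)$. The phase becomes
\[\eta^{-2}\Big(\xi^3-\ell x-\mu\xi-\frac{\mu^3}{27\ell x}\Big).\]
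Since $\xi,\eta$ and $x$ lie in compact sets, we may integrate over $\mu$
first. The substitution $\mu=3(|\ell|x\eta^2)^{1/3}y$ then shows that
\[M(w,v)=\iint\check w(\xi,\eta)K_v(\xi,\eta)\,d\xi\,d\eta,\qquad
K_v=\sum_{\ell\ne0}\int_0^{\infty}v\Big(\frac1{qx}\Big)
k_{\ell}(\xi,\eta,x)\frac{dx}{x},\]
where
\[k_{\ell}(\xi,\eta,x)=|\ell x|^{1/6}\eta^{-5/3}\,
e\Big(\frac{\xi^3-\ell x}{\eta^2}\Big)\,
F_{\ell}\big(\xi|\ell x|^{1/3}\eta^{-4/3}\big).\]
In view of (\ref{Fb}), each integration by parts in $x$ gains a factor
$|\ell|^{-1/3}$. The series for $K_v$ therefore converges locally uniformly for
$\eta>0$, as do all its derivatives.

Multiplication of $w$ by $D$ corresponds to a differential operator on
$\check w$. So (\ref{kill}) states that
\begin{equation}\label{PDE}
\Big(c_1\frac{\partial^3}{\partial\xi^3}+
c_2\frac{\partial^2}{\partial\eta^2}\Big)^LK_v=0\qquad(\eta>0),
\end{equation}
for certain non-zero constants $c_1,c_2$. We evaluate this at $\xi=0$. There
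the derivative $\partial_{\xi}^{3i}k_{\ell}$ is
$|\ell x|^{1/6}e(-\ell x/\eta^2)$ times a polynomial in $x$ of degree at most
$i$. Each differentiation in $\eta$ raises the degree by at most one. Thus the
operator in (\ref{PDE}) sends $k_{\ell}$ to
\[x^{1/6}e(-\ell x/\eta^2)\sum_{i=0}^{2L}a_{i,\ell}(\eta)x^i,\]
with coefficients of at most polynomial growth in $\ell$. The degree $2L$ is
attained only when all $2L$ differentiations are in $\eta$ and fall on the
exponential. Consequently
\begin{equation}\label{top}
a_{2L,\ell}(\eta)=c_2^L\,(-16\pi^2\ell^2\eta^{-6})^{L}\,
|\ell|^{1/6}\eta^{-5/3}F_{\ell}(0).
\end{equation}

Let $I'=\{x:1/(qx)\in I\}$, and fix $\eta>0$ so small that $I'$ has length
greater than $(2L+1)\eta^2$. Since $v$ is arbitrary, (\ref{PDE}) shows that
\[\sum_{i=0}^{2L}x^iD_i(x)=0,\qquad
D_i(x)=\sum_{\ell\ne0}a_{i,\ell}(\eta)\,e(-\ell x/\eta^2),\]
as distributions on $I'$. Each $D_i$ has period $\eta^2$. If we apply the
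difference operator with step $\eta^2$ a total of $2L$ times, we find that
$D_{2L}$ vanishes on an interval longer than its period. All its Fourier
coefficients are therefore zero. For $\ell=1$ this contradicts (\ref{F1}) and
(\ref{top}), and Theorem 2 follows.

\end{document}
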